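\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oD}{\overline{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp solvability conditions and Lipschitz regularity for generalized Hamilton-Jacobi-Bellman equations with Dirichlet boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
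We study the exit time control problem whose cost is given by a backward stochastic differential equation, together with the Dirichlet problem
\[
\left\{\begin{array}{l}
\inf\limits_{v\in V}\left\{\cL(x,v)u(x)+f(x,u(x),\nabla u(x)\sigma(x,v),v)\right\}=0,\quad x\in D,\medskip\\
u(x)=g(x),\quad x\in\partial D.
\end{array}\right.
\]
Here $D$ is any bounded open set and the operators $\cL(x,v)$ may degenerate. Fix a monotonicity coefficient in $y$ and a Lipschitz constant in $z$ for the generator $f(x,y,z,v)$. We prove that the problem has a continuous viscosity solution for all such continuous $f$ and all continuous $g$ if and only if an explicit exit rate $\Lambda$ is positive and $\partial D$ is regular. Whenever $\Lambda>0$, even for an irregular boundary, the value function is the only possible solution. In the non-degenerate setting of Buckdahn and Nie, who obtained $1/2$-H\"older continuity for a large discount, the value function is Lipschitz continuous in the whole range $\Lambda>0$. For degenerate diffusions we give a discount threshold for each H\"older exponent and show that it cannot be lowered.
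\end{abstract}

\section{Introduction}
The link between stochastic control and viscosity solutions of Hamilton-Jacobi-Bellman (HJB) equations goes back to Lions \cite{L2}; see Crandall, Ishii and Lions \cite{CIL} for the general theory. Peng \cite{P92,P97} extended it to costs defined by a backward stochastic differential equation (BSDE) on a fixed time interval. The stationary counterpart in a bounded open set $D\subset\R^d$ is
\begin{equation}\label{HJB}
\left\{\begin{array}{l}
\inf\limits_{v\in V}\left\{\cL(x,v)u(x)+f(x,u(x),\nabla u(x)\sigma(x,v),v)\right\}=0,\quad x\in D,\medskip\\
u(x)=g(x),\quad x\in\partial D,
\end{array}\right.
\end{equation}
where $\cL(x,v)\varphi=\frac12{\rm Tr}(\sigma\sigma^*(x,v)D^2\varphi)+b(x,v)\cdot\nabla\varphi$. In the associated control problem one runs the diffusion
\begin{equation}\label{SDE}
dX_s=b(X_s,v_s)ds+\sigma(X_s,v_s)dB_s,\qquad X_0=x,
\end{equation}
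until its exit time $\tau$ from $D$, solves
\begin{equation}\label{BSDE}
-dY_s=f(X_s,Y_s,Z_s,v_s)ds-Z_sdB_s,\qquad Y_\tau=g(X_\tau),
\end{equation}
and defines the value function $u(x)$ as the infimum of $Y_0$ over the controls.

Buckdahn and Nie \cite{BN} proved that $u$ is $1/2$-H\"older continuous, satisfies the dynamic programming principle (DPP), and is the unique $1/2$-H\"older viscosity solution of (\ref{HJB}). They assume that $\sigma$ is non-degenerate, that $D$ satisfies a uniform exterior sphere condition, that $g\in W^{2,\infty}(D)$ and that $f$ is Lipschitz in $(x,y,z)$. Their hypotheses also require a large discount:
\begin{equation}\label{large}
\alpha>\frac{\beta^2}{2}+\delta^+,\qquad
\delta:=\sup_{x\ne x',\,v}\frac{\frac12|\sigma(x,v)-\sigma(x',v)|^2+(x-x')\cdot(b(x,v)-b(x',v))}{|x-x'|^2}.
\end{equation}
Here $\alpha$ is the monotonicity constant of $f$ in $y$ and $\beta$ its Lipschitz constant in $z$. They note that their method does not give the Lipschitz continuity which Lions and Menaldi \cite{LM} had obtained for costs without the BSDE nonlinearity.

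Several parts of this picture are known under other assumptions. For costs without the BSDE nonlinearity, degenerate exit problems are treated in \cite{LM,L2,BB,BSY}, and viscosity solutions are identified with value functions in \cite{L2,Sw,GMS}. For instance, Gong, Mou and \'Swi\k{e}ch \cite{GMS} do this for nonlocal parabolic equations in prox-regular domains with non-degeneracy in the normal direction. For semilinear equations without control, gradient estimates are given in \cite{BM,DTW}. For uniformly elliptic Bellman operators in smooth domains, solvability is governed by the principal half-eigenvalues; see Lions \cite{L1} and Quaas and Sirakov \cite{QS}. For degenerate homogeneous operators, Berestycki et al.\ \cite{BCPR} characterize the maximum principle, with a relaxed boundary condition, by a generalized principal eigenvalue. Finally, Lin, Ren, Touzi and Yang \cite{LRTY} solve Lipschitz BSDEs with random terminal time under an integrability condition taken over a family of Girsanov transforms, which weakens that of Darling and Pardoux \cite{DP}.

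In this paper we determine exactly when (\ref{HJB}) is solvable for all data. The set $D$ is arbitrary and $\sigma$ may degenerate. The generator is continuous, Lipschitz in $z$ and monotone in $y$, with no growth restriction in $y$, and $\alpha$ may depend on $(x,v)$ and change sign. The relevant quantity is the exit rate $\Lambda$ defined in (\ref{rate}). It is the exponential rate of decay of the discounted probability of staying in $D$, maximized over the controls and over the Girsanov drifts bounded by $\beta$. The condition $\Lambda>0$ is of the same type as those in \cite{L1,LRTY}.

Our first step is the DPP for $\Lambda>0$ (Theorem \ref{DPP}). Since $u$ may be discontinuous, we use measurable selection, as is done for other recursive problems in \cite{PTZ}.

The second step concerns regularity. The function $u$ is continuous as soon as it attains its boundary values (Theorem \ref{cont}). Under a boundary condition of Fichera type and for regular data, it is H\"older continuous whenever $\Lambda>0$, and it is $\kappa$-H\"older when $\alpha$ exceeds an explicit threshold $\kappa\delta_\kappa$ (Theorem \ref{holder}). This threshold cannot be lowered (Example \ref{ex1}). In particular, (\ref{large}) gives Lipschitz continuity even without ellipticity.

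The third step contains the main results. If $\Lambda>0$, then $u$ lies above every continuous subsolution and below every continuous supersolution, with no assumption on $\partial D$ (Theorem \ref{repr}). Moreover (Theorem \ref{main}),
\[
\text{(\ref{HJB}) is solvable for all $f$ and $g$}\quad\Longleftrightarrow\quad\Lambda>0\text{ and $\partial D$ is regular},
\]
where regular means that the exit time is small, uniformly in the control, when $X$ starts near $\partial D$. With the assumptions of \cite{BN} on $\sigma$, $D$ and $g$, the solution is Lipschitz continuous in the whole range $\Lambda>0$ (Theorem \ref{lip}). This range contains all $\alpha\ge0$, whatever the value of $\beta$. For Brownian motion in $(-1,1)$ and $\beta=1$ it is exactly $\alpha>-\frac12$, whereas (\ref{large}) reads $\alpha>\frac12$ (Example \ref{ex2}). We give a sufficient geometric condition for the regularity of $\partial D$, but not a test of Wiener type.

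Section 2 contains the assumptions and the BSDE estimates. The DPP is proved in Section 3, before the regularity results of Section 4, which rely on it. Section 5 deals with equation (\ref{HJB}).

\section{Formulation of the problem}
Let $B$ be the $m$-dimensional coordinate Brownian motion on the Wiener space $(\Omega,\cF,\PP)$, with augmented filtration $\{\cF_t\}$. Let $V$ be a compact subset of a Euclidean space and $\cV$ the set of progressively measurable $V$-valued processes. Let $D\subset\R^d$ be a nonempty bounded open set. Vectors and matrices carry the Euclidean norm. Constants $C$, $C_T$ may change from line to line, but never depend on the initial point or on the controls. We fix a constant $\beta\ge0$ and a function $\alpha\in C(\oD\times V)$, and we assume:
\begin{itemize}
\item[$(H_1)$] $b:\R^d\times V\to\R^d$ and $\sigma:\R^d\times V\to\R^{d\times m}$ are continuous, and Lipschitz in $x$ uniformly in $v$.
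\item[$(H_2)$] $g\in C(\oD)$.
\item[$(H_3)$] $f:\oD\times\R\times\R^m\times V\to\R$ is continuous, and for all values of the arguments
\begin{gather*}
|f(x,y,z,v)-f(x,y,z',v)|\le\beta|z-z'|,\\
(y-y')\big(f(x,y,z,v)-f(x,y',z,v)\big)\le-\alpha(x,v)|y-y'|^2.
\end{gather*}
\end{itemize}
Only the values of $b,\sigma$ on $\oD\times V$ matter, so we take them bounded. For $(x,v)\in\oD\times\cV$, let $X=X^{x,v}$ solve (\ref{SDE}) and put
\[
\tau=\tau_{x,v}:=\inf\{t\ge0:X_t\notin D\}\in[0,\infty].
\]
The exit time from $\oD$ is used in \cite{BN}. Under the assumptions made there, the two times coincide (Lemma \ref{bdry}).

Let $\cP$ be the set of progressively measurable $\R^m$-valued processes $p$ with $|p|\le\beta$. For $p\in\cP$ and $t\le\tau$ set
\[
\cE_t=\exp\Big(\int_0^tp_sdB_s-\frac12\int_0^t|p_s|^2ds\Big),\qquad
\Gamma_t=\cE_t\exp\Big(-\int_0^t\alpha(X_s,v_s)ds\Big).
\]
For fixed $T$, every moment of $\sup_{t\le T}\Gamma_{t\wedge\tau}$ is bounded uniformly in $(x,v,p)$. We define the \emph{exit rate} $\Lambda$ by
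\begin{equation}\label{rate}
S(t):=\sup_{x\in D,\ v\in\cV,\ p\in\cP}E\big[\Gamma_t1_{\{t<\tau\}}\big],\qquad
\Lambda:=-\limsup_{t\to\infty}\frac1t\log S(t).
\end{equation}
Our last standing assumption is
\begin{itemize}
\item[$(H_4)$] $\Lambda>0$.
\end{itemize}

\begin{definition}
The boundary $\partial D$ is regular if $\lim_{D\ni x\to y}\sup_{v\in\cV}\PP(\tau_{x,v}>t)=0$ for all $y\in\partial D$ and $t>0$.
\end{definition}

We shall use the following standard conditioning property; see \cite{CTT} and the proof of Lemma 13 in \cite{BN}. Let $\theta\le\tau$ be a stopping time and condition on $\cF_\theta$. For almost every $\omega\in\{\theta<\infty\}$, the process $B^\theta:=B_{\theta+\cdot}-B_\theta$ is then a Brownian motion, and $v_{\theta+\cdot}$ is a control $v^\omega\in\cV$ evaluated on $B^\theta$. The same holds for other progressively measurable processes, and stochastic integral equations are preserved by the shift. Thus $X_{\theta+\cdot}$ solves (\ref{SDE}) with initial point $X_\theta(\omega)$ and control $v^\omega$. In particular,
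\begin{equation}\label{cond}
E\big[\Gamma_{\theta+t}1_{\{\theta+t<\tau\}}\,\big|\,\cF_\theta\big]\le\Gamma_\theta S(t)\ \text{ on }\{\theta<\infty\},\qquad S(t+s)\le S(t)S(s).
\end{equation}

\begin{remark}\label{rem}
(i) Suppose that $\psi$ is $C^2$ and positive on $\oD$ and satisfies $\cL\psi+\beta|\nabla\psi\,\sigma|-\alpha\psi\le-\lambda\psi$ on $D\times V$. Then $e^{\lambda t}\Gamma_t\psi(X_t)$ is a supermartingale up to $\tau$, so $\Lambda\ge\lambda$. Taking $\psi=1$ gives $\Lambda\ge\min\alpha$. If $\sigma$ is non-degenerate on $\oD\times V$, taking $\psi=C-e^{kx_1}$ with $k$ and $C$ large gives $\Lambda>\min\alpha$.

(ii) In \cite{BN}, $\alpha$ is constant and $\sup_{x,v}Ee^{\mu\tau}<\infty$ for some $\mu>\beta^2-2\alpha$. This implies $(H_4)$, because
\[
S(t)\le e^{-\alpha t+\beta^2t/2}\sup_{x,v}\PP(\tau>t)^{1/2}\le Ce^{(\beta^2-2\alpha-\mu)t/2}.
\]
\end{remark}

The next three lemmas rest on the linearization and truncation arguments of Briand and Hu \cite{BH} and Royer \cite{R}; see also \cite{LRTY}.

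\begin{lemma}\label{lin}
Assume $(H_1)$ and $(H_3)$. Let $\zeta\le\theta\le\tau$ be stopping times, and let $Y^1,Y^2$ be It\^o processes satisfying
\[
-dY^i_s=\big(f(X_s,Y^i_s,Z^i_s,v_s)+h^i_s\big)ds-Z^i_sdB_s\quad\text{on }[\zeta,\theta].
\]
Suppose that the $Y^i$ are bounded, or that $\theta$ is bounded and $\sup_s|Y_s^i|\in L^2$. Put $\Delta=Y^1-Y^2$ and $\theta_T=\theta\wedge(\zeta+T)$. There is $p\in\cP$ such that, for all $T>0$, on $\{\zeta<\infty\}$,
\begin{equation}\label{lin1}
\Gamma_\zeta\Delta_\zeta^+\le E\Big[\Gamma_{\theta_T}\Delta^+_{\theta_T}+\int_\zeta^{\theta_T}\Gamma_s(h^1_s-h^2_s)^+ds\,\Big|\,\cF_\zeta\Big].
\end{equation}
If $(H_4)$ holds, there is a constant $K$, depending only on $S$ and $\|\alpha\|_\infty$, such that
\begin{equation}\label{lin2}
\Delta_\zeta^+\le K\big(\|\Delta_\theta^+1_{\{\theta<\infty\}}\|_\infty+\|(h^1-h^2)^+\|_\infty\big).
\end{equation}
For bounded $\theta$, (\ref{lin2}) holds without $(H_4)$, with $K$ depending also on the bound.
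\end{lemma}
\begin{proof}
Choose $p\in\cP$ with $p\cdot(Z^1-Z^2)=\beta|Z^1-Z^2|$ on $[\zeta,\theta]$. On $\{\Delta>0\}$ the difference of the two values of $f$ is at most $-\alpha\Delta+p\cdot(Z^1-Z^2)$. By Tanaka's formula, $\Gamma\Delta^++\int_\zeta^{\cdot}\Gamma(h^1-h^2)^+ds$ is therefore a local submartingale on $[\zeta,\theta]$. Localization gives (\ref{lin1}), by dominated convergence in the first term and monotone convergence in the second.

Let $N=\int_0^\infty S(t)dt$, which is finite under $(H_4)$. By (\ref{cond}), and since $\Gamma+\int\alpha\Gamma ds$ is a martingale,
\[
E\Big[\int_\zeta^{\theta_T}\Gamma_sds\,\Big|\,\cF_\zeta\Big]\le N\Gamma_\zeta,\qquad E[\Gamma_{\theta_T}|\cF_\zeta]\le(1+\|\alpha\|_\infty N)\Gamma_\zeta.
\]
For large $T$, the event $\{\zeta+T<\theta\}$ is empty or contributes at most $C\Gamma_\zeta S(T)$ to the first term in (\ref{lin1}). Letting $T\to\infty$ gives (\ref{lin2}). If $\theta\le T_0$, we may use $N=\int_0^{T_0}S(t)dt$.
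\end{proof}

Let $\theta\le\tau$ be a stopping time and $\xi$ a bounded $\cF_\theta$-measurable random variable. A \emph{solution with terminal data} $(\theta,\xi)$ is a pair $(Y,Z)$ such that $Y$ is bounded, the differential equation in (\ref{BSDE}) holds on $[0,\theta\wedge T]$ for every $T$, and $Y_\theta=\xi$ on $\{\theta<\infty\}$. We extend $Y$ as a constant after $\theta$.

\begin{lemma}\label{exist}
Assume $(H_1)$ and $(H_3)$. If $(H_4)$ holds or $\theta$ is bounded, there is a unique solution with terminal data $(\theta,\xi)$. It satisfies $|Y|\le M:=K(\|\xi\|_\infty+\|f(\cdot,0,0,\cdot)\|_\infty)$ and, for all $T,A>0$ and $p\in\cP$,
\begin{equation}\label{Z}
E\int_0^{\theta\wedge T}|Z_s|^2ds\le C(1+T),\qquad E\int_0^{\theta\wedge T}\Gamma_s|Z_s|1_{\{|Z_s|>A\}}ds\le C_TA^{-1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Uniqueness follows from (\ref{lin2}). For existence we use \cite[Theorem 4.2]{BDHPS}. It states that a BSDE on $[0,T]$ with square integrable data has a unique square integrable solution if its generator is continuous and monotone in $y$, Lipschitz in $z$, and if the supremum of its modulus over $|y|\le r$, $z=0$, is integrable for each $r$. Applied to the generator $1_{\{s<\theta\}}f(X_s,y,z,v_s)$, it yields a pair $(Y^T,Z^T)$ with terminal data $(\theta\wedge T,\xi1_{\{\theta\le T\}})$. Comparing it with the zero process in (\ref{lin2}) gives $|Y^T|\le M$. This settles the case of bounded $\theta$.

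Under $(H_4)$, (\ref{lin1}) and (\ref{cond}) give
\begin{equation}\label{trunc}
|Y^T_t-Y^{T'}_t|\le2MS(T-t),\qquad t\le T\le T'.
\end{equation}
Hence $Y^T$ converges, uniformly on $\Omega\times[0,T_0]$ for each $T_0$, to a process $Y$ with $Y_\theta=\xi$ on $\{\theta<\infty\}$. By (\ref{lin2}), $Y$ coincides on $[0,T_0]$ with the solution having terminal data $(\theta\wedge T_0,Y_{T_0})$. This proves existence.

Since $|f(X,Y,Z,v)|\le C+\beta|Z|$, It\^o's formula for $|Y|^2$ gives the first bound in (\ref{Z}). The second follows from $|Z|1_{\{|Z|>A\}}\le A^{-1/2}|Z|^{3/2}$ and H\"older's inequality.
\end{proof}

Following Peng \cite{P97}, we write $G^{x,v}_\theta[\xi]:=Y_0$ for the backward semigroup. Under $(H_1)$--$(H_4)$, let $(Y^{x,v},Z^{x,v})$ be the solution with terminal data $(\tau,g(X_\tau))$, and define
\[
J(x,v):=Y^{x,v}_0,\qquad u(x):=\inf_{v\in\cV}J(x,v),\qquad x\in\oD.
\]
Then $u=g$ on $\partial D$, and $|Y^{x,v}|$ and $|u|$ are bounded by a common constant $M$. Uniqueness gives $J(x,v)=G^{x,v}_\theta[Y^{x,v}_\theta]$ for every stopping time $\theta\le\tau$. In the situation of Remark \ref{rem}(ii), It\^o's formula for $e^{(\beta^2-2\alpha)t}|Y_t|^2$ shows that our solution lies in the uniqueness class of \cite{DP}. So $u$ is the value function of \cite{BN} whenever their assumptions hold.

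\begin{lemma}\label{stab}
Assume $(H_1)$--$(H_4)$. Let $f_j$ satisfy $(H_3)$ with the same $\alpha,\beta$, and let $f_j\to f$ locally uniformly. Then the corresponding value functions converge uniformly to $u$.
\end{lemma}
\begin{proof}
For $|y|\le M$ and $A>0$ we have $|f_j-f|\le\eps_j(A)+2\beta|z|1_{\{|z|>A\}}$, where $\eps_j(A)\to0$ as $j\to\infty$. Apply (\ref{lin1}) with the generator $f_j$, regarding $(Y^{x,v},Z^{x,v})$ as a perturbed solution. By (\ref{Z}), the corresponding costs satisfy
\[
|J_j(x,v)-J(x,v)|\le CS(T)+C_T\big(\eps_j(A)+A^{-1/2}\big).
\]
Let $j$, $A$ and $T$ tend to infinity, in this order.
\end{proof}

\section{Dynamic programming principle}
Throughout this section we assume $(H_1)$--$(H_4)$.

\begin{theorem}\label{DPP}
The function $u$ is universally measurable. For all $(x,v)\in\oD\times\cV$ and every stopping time $\theta\le\tau_{x,v}$, possibly infinite,
\[
u(x)\le G^{x,v}_\theta[u(X^{x,v}_\theta)]\le J(x,v).
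\]
Consequently, $u(x)=\inf_{v\in\cV}G^{x,v}_{\theta_v}[u(X^{x,v}_{\theta_v})]$ for any family of stopping times $\theta_v\le\tau_{x,v}$.
\end{theorem}

The proof needs two lemmas. We identify controls which agree $dt\,d\PP$-a.e. Then $\cV$ is a Polish space for the distance $E\int_0^\infty e^{-t}|v_t-v'_t|dt$.

\begin{lemma}\label{borel}
The function $J$ is Borel measurable on $\oD\times\cV$.
\end{lemma}
\begin{proof}
The map $(x,v)\mapsto X^{x,v}$ is continuous with values in $L^0(\Omega;C(\R_+;\R^d))$, endowed with convergence in probability. A bounded Borel functional of the path induces a Borel map from this space to $L^0(\Omega;\R)$. Indeed, this is true for continuous functionals, and it is preserved under bounded pointwise limits. Hence, for fixed $T$, the map
\[
(x,v)\longmapsto\big(X,\ v,\ \tau\wedge T,\ g(X_\tau)1_{\{\tau\le T\}}\big)
\]
is Borel. Let $Y^T$ be as in the proof of Lemma \ref{exist}, with $\theta=\tau$ and $\xi=g(X_\tau)$. Then $Y^T_0$ is a continuous function of this quadruple. To see this, use the usual $L^2$ stability estimate for monotone BSDEs on $[0,T]$: along the limiting solution, the generators converge in measure and are dominated by $C+\beta|Z^T|$. Thus $Y_0^T$ is Borel in $(x,v)$, and so is its limit $J$.
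\end{proof}

\begin{lemma}\label{select}
The function $u$ is universally measurable. Let $\theta\le\tau_{x,v}$ be a stopping time and $\eps>0$. Then $Y^{x,v}_\theta\ge u(X^{x,v}_\theta)$ on $\{\theta<\infty\}$. Moreover, there is $v'\in\cV$, equal to $v$ on $[0,\theta]$, such that $Y^{x,v'}_\theta\le u(X^{x,v}_\theta)+\eps$ on $\{\theta<\infty\}$.
\end{lemma}
\begin{proof}
By conditioning on $\cF_\theta$ and by uniqueness in Lemma \ref{exist},
\begin{equation}\label{flow}
Y^{x,v}_\theta(\omega)=J(X_\theta(\omega),v^\omega)\quad\text{a.s. on }\{\theta<\infty\}.
\end{equation}
This gives the first inequality.

Since $J$ is bounded and Borel, the selection theorem \cite[Propositions 7.47 and 7.50]{BS} shows that $u$ is universally measurable. It also provides a universally measurable map $\hat v:\oD\to\cV$ with $J(x',\hat v(x'))\le u(x')+\eps$ for all $x'$. We make $\hat v$ Borel by changing it on a null set for the law of $X_\theta$ on $\{\theta<\infty\}$. Approximate $\hat v$ uniformly within $2^{-j}$ by countably valued Borel maps and take almost everywhere limits. This gives a version $\hat v(x',t,\omega)$ which is measurable for the product of the Borel $\sigma$-field and the predictable $\sigma$-field of the canonical filtration. Put $v'_t=v_t$ for $t\le\theta$ and $v'_t=\hat v(X_\theta,t-\theta,B^\theta)$ for $t>\theta$. Then $v'\in\cV$, $X^{x,v'}=X^{x,v}$ on $[0,\theta]$, and $\theta\le\tau_{x,v'}$. Now apply (\ref{flow}) to $v'$.
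\end{proof}

\begin{proof}[Proof of Theorem \ref{DPP}]
By Lemma \ref{select} and (\ref{lin2}), $J(x,v)=G^{x,v}_\theta[Y^{x,v}_\theta]\ge G_\theta^{x,v}[u(X_\theta)]$. With $v'$ as in that lemma,
\[
u(x)\le J(x,v')=G^{x,v}_\theta[Y^{x,v'}_\theta]\le G^{x,v}_\theta[u(X_\theta)]+K\eps,
\]
and $\eps$ is arbitrary.
\end{proof}

\section{Regularity of the value function}
We first reduce the regularity of $u$ to its behaviour at the boundary. Put
\[
\varpi(r):=\sup\{|u(x)-g(y)|:\ x\in\oD,\ y\in\partial D,\ |x-y|\le r\}.
\]

\begin{lemma}\label{couple}
Assume $(H_1)$--$(H_4)$. Let $x,x'\in\oD$, $v\in\cV$ and $T>0$. Denote by $X',\tau',Y',Z'$ the objects associated with $(x',v)$, and put $R=|X-X'|$ and $\theta=\tau\wedge\tau'\wedge T$. For some $p\in\cP$, with $\Gamma$ associated with $(x,v,p)$,
\[
u(x)-J(x',v)\le2MS(T)+E\Big[\Gamma_\theta\varpi(R_\theta)+\int_0^\theta\Gamma_s\big|f(X_s,Y'_s,Z'_s,v_s)-f(X'_s,Y'_s,Z'_s,v_s)\big|ds\Big].
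\]
\end{lemma}
\begin{proof}
By Theorem \ref{DPP}, $u(x)\le G^{x,v}_\theta[u(X_\theta)]$. Compare the solution defining the right-hand side with $(Y',Z')$ by means of (\ref{lin1}). By Lemma \ref{select}, the terminal difference is at most $u(X_\theta)-u(X'_\theta)$. If one of the two points lies on $\partial D$, this is at most $\varpi(R_\theta)$. Otherwise $\theta=T<\tau$, and we use the bound $2M$.
\end{proof}

We say that $u$ \emph{attains its boundary values} if $u(x)\to g(y)$ as $x\to y$, for every $y\in\partial D$. By compactness, this means that $\varpi(0+)=0$.

\begin{theorem}\label{cont}
Assume $(H_1)$--$(H_4)$. If $u$ attains its boundary values, then $u\in C(\oD)$. This is the case when $\partial D$ is regular.
\end{theorem}
\begin{proof}
We have $E\sup_{s\le T}R_s^2\le C_T|x-x'|^2$, uniformly in $v$. The difference of the generators in Lemma \ref{couple} is at most $\omega_A(R_s)+2\beta|Z'_s|1_{\{|Z'_s|>A\}}$, where $\omega_A$ is a bounded modulus of continuity of $f$ on $\{|y|\le M,\ |z|\le A\}$. The second bound in (\ref{Z}) uses only the moments of $\Gamma$, so it applies to $Z'$. If $\varpi(0+)=0$, we obtain
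\[
\limsup_{r\to0}\sup_{|x-x'|\le r}\big(u(x)-u(x')\big)\le2MS(T)+C_TA^{-1/2}.
\]
Letting $A\to\infty$ and then $T\to\infty$ proves the continuity.

For $y\in\partial D$ and $t\le1$, the BSDE on $[0,\tau\wedge t]$ and (\ref{Z}) give
\[
|J(x,v)-g(y)|\le C\,\PP(\tau>t)+E|g(X_{\tau\wedge t})-g(y)|+C\sqrt t.
\]
Moreover, $E|X_{\tau\wedge t}-y|^2\le2|x-y|^2+Ct$. If $\partial D$ is regular, the right-hand side thus tends to zero, uniformly in $v$, when $x\to y$ and then $t\to0$.
\end{proof}

For quantitative estimates we use a condition of Fichera type and some regularity of $g$.
\begin{itemize}
\item[$(H_5)$] There are $\rho,N,c>0$ with the following property. For each $y\in\partial D$ there is a unit vector $\nu$ such that the open ball $B_\rho(y+\rho\nu)$ does not meet $D$ and
\[
N|\sigma^*(y,v)\nu|^2+b(y,v)\cdot\nu-\frac{|\sigma(y,v)|^2}{2\rho}\ge c,\qquad v\in V.
\]
\item[$(H_6)$] $g\in W^{2,\infty}(D)$, and $g$ is Lipschitz continuous on $\oD$.
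\end{itemize}
Condition $(H_5)$ holds if $D$ satisfies a uniform exterior sphere condition and $\sigma$ is non-degenerate, or only uniformly non-degenerate in the directions $\nu$. Both parts of $(H_6)$ are used in the proof of Theorem 10 in \cite{BN}. The barrier below is a variant of the one in \cite{LM,BN}.

\begin{lemma}\label{bdry}
Assume $(H_1)$ and $(H_5)$. Then $\partial D$ is regular, and $\tau$ coincides a.s.\ with the exit time $\bar\tau$ from $\oD$. If $(H_2)$--$(H_4)$ and $(H_6)$ also hold, then $\varpi(r)\le Cr$.
\end{lemma}
\begin{proof}
Fix $y\in\partial D$ and put
\[
w(x)=1-\exp\big(-k(|x-y-\rho\nu|^2-\rho^2)\big)+|x-y|^2.
\]
Then $|x-y|^2\le w(x)\le C|x-y|$ on $\oD$. At the point $y$, with $s=|\sigma^*(y,v)\nu|$,
\[
\cL w+\beta|\nabla w\,\sigma|=|\sigma|^2-2k\rho\Big(k\rho s^2-\beta s+b\cdot\nu-\frac{|\sigma|^2}{2\rho}\Big).
\]
For $k\rho>N$ we have $k\rho s^2-\beta s\ge Ns^2-\beta^2/(4(k\rho-N))$. We can therefore fix $k$ so large that the displayed expression is at most $-2$. It is then at most $-1$ on a ball $B_{r_0}(y)$, where $k$ and $r_0$ do not depend on $y$ or $v$.

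Let $x\in\oD\cap B_{r_0}(y)$ and $\theta=1\wedge\inf\{t:X_t\notin\oD\cap B_{r_0}(y)\}$. By the formulas of It\^o and Girsanov,
\begin{equation}\label{barrier}
E\big[\cE_\theta(|X_\theta-y|^2+\theta)\big]\le w(x)\le C|x-y|,\qquad p\in\cP.
\end{equation}
Taking $p=0$ gives $\PP(\bar\tau>t)\le C(t^{-1}+r_0^{-2})|x-y|$ for $0<t<1$. Hence $\partial D$ is regular, and $\bar\tau=0$ a.s.\ when $x=y$. Conditioning on $\cF_\tau$ shows that $\bar\tau=\tau$ a.s.

Now assume $(H_2)$--$(H_4)$ and $(H_6)$. Mollifying $g$ on compact subsets of $D$ shows that, up to time $\tau$, $g(X)$ is an It\^o process with bounded drift and diffusion coefficient $\nabla g\,\sigma$. Put $U=Y^{x,v}-g(X)$ and $\bar Z=Z^{x,v}-\nabla g\,\sigma$. The drift of $U$ is bounded by $C+\beta|\bar Z|$, so we can write
\[
-dU_s=(h_s+p_s\cdot\bar Z_s)ds-\bar Z_sdB_s,\qquad|h|\le C,\quad p\in\cP.
\]
Thus $U_0=E[\cE_\theta(U_\theta+\int_0^\theta h_sds)]$. Either $\theta=\tau$ and $U_\theta=0$, or $\theta=1$, or $|X_\theta-y|=r_0$. In all cases $|U_\theta|\le C(|X_\theta-y|^2+\theta)$. By (\ref{barrier}), $|J(x,v)-g(x)|\le C|x-y|$, and hence $|u(x)-g(y)|\le C|x-y|$. For $|x-y|\ge r_0$ this bound follows from the boundedness of $u$.
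\end{proof}

For $x\ne x'$ write $r=|x-x'|$, $e=(x-x')/r$, $\bar b=(b(x,v)-b(x',v))/r$ and $\bar\sigma=(\sigma(x,v)-\sigma(x',v))/r$. For $\kappa\in(0,1]$ put
\[
\delta_\kappa:=\sup_{x\ne x'\in\oD,\ v\in V}\Big\{e\cdot\bar b+\frac{|\bar\sigma|^2+(\kappa-2)|\bar\sigma^*e|^2}{2}+\beta|\bar\sigma^*e|\Big\}.
\]
Since $\beta s-s^2/2\le\beta^2/2$, we have $\delta_1\le\delta+\beta^2/2$.

\begin{theorem}\label{holder}
Assume $(H_1)$--$(H_6)$, and suppose that $f$ is Lipschitz in $x$, uniformly in $(z,v)$ and locally uniformly in $y$. Then $u$ is H\"older continuous on $\oD$. If $\kappa\in(0,1]$ and $\min\alpha>\kappa\delta_\kappa$, then $u\in C^{0,\kappa}(\oD)$. In particular, $u$ is Lipschitz continuous under (\ref{large}).
\end{theorem}
\begin{proof}
We use the notation of Lemma \ref{couple} and put $a=\min\alpha-\kappa\delta_\kappa$. As long as $R>0$, It\^o's formula gives
\[
dR^\kappa=\kappa R^\kappa\Big[\Big(e\cdot\bar b+\frac{|\bar\sigma|^2+(\kappa-2)|\bar\sigma^*e|^2}{2}\Big)dt+\bar\sigma^*e\cdot dB\Big],
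\]
and zero is absorbing for $R$. Since $d\Gamma=\Gamma(-\alpha\,dt+p\,dB)$, the process $e^{at}\Gamma_tR_t^\kappa$ is a nonnegative supermartingale up to $\theta$. Also $R\le CR^\kappa$ up to $\theta$, because $D$ is bounded. Lemmas \ref{couple} and \ref{bdry} now give
\[
|u(x)-u(x')|\le2MS(T)+C|x-x'|^\kappa\Big(e^{a^-T}+\int_0^Te^{-as}ds\Big).
\]
If $a>0$, let $T\to\infty$. In general, take $\kappa=1$. The bound is then at most $C(e^{-\eps T}+e^{LT}|x-x'|)$ for some $\eps,L>0$. For $|x-x'|<1$, the choice $T=-(L+\eps)^{-1}\log|x-x'|$ gives the exponent $\eps/(L+\eps)$.
\end{proof}

\begin{example}\label{ex1}
The threshold $\kappa\delta_\kappa$ cannot be lowered, for any $\kappa\in(0,1]$ and $\beta\ge0$. Take $D=(-1,1)$, $b(x)=\sigma(x)=x$, $g=1$ and $f=-\alpha y+\beta|z|$, with a constant $\alpha>0$. Then $(H_1)$--$(H_6)$ hold and $\delta_\kappa=(1+\kappa)/2+\beta$. If $\alpha<\kappa\delta_\kappa$, then $\alpha=\kappa_0\delta_{\kappa_0}$ for some $\kappa_0\in(0,\kappa)$. It\^o's formula shows that $Y=|X|^{\kappa_0}$ solves the BSDE. Hence $u(x)=|x|^{\kappa_0}$, which is not in $C^{0,\kappa}(\oD)$. In particular, without ellipticity no single exponent works for all $\Lambda>0$.
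\end{example}

\section{Generalized HJB equation with Dirichlet boundary}
\begin{definition}
An upper semicontinuous function $w:\oD\to\R$ is a viscosity subsolution in $D$ if
\[
\inf_{v\in V}\big\{\cL(x,v)\varphi(x)+f(x,w(x),\nabla\varphi(x)\sigma(x,v),v)\big\}\ge0
\]
whenever $\varphi\in C^2$ and $w-\varphi$ has a local maximum at $x\in D$. Supersolutions in $D$ are defined with lower semicontinuity, local minima and the opposite inequality. A subsolution (supersolution) of (\ref{HJB}) is a subsolution (supersolution) in $D$ which belongs to $C(\oD)$ and satisfies $w\le g$ ($w\ge g$) on $\partial D$. A solution of (\ref{HJB}) is both.
\end{definition}

For $\varphi\in C^2$ put $H[\varphi](x,v)=\cL(x,v)\varphi(x)+f(x,\varphi(x),\nabla\varphi(x)\sigma(x,v),v)$. Under $(H_4)$, It\^o's formula and (\ref{lin2}) give
\begin{equation}\label{classical}
H[\varphi](X_s,v_s)\le0\text{ for }s<\theta,\quad\xi\le\varphi(X_\theta)\text{ on }\{\theta<\infty\}\quad\Longrightarrow\quad G^{x,v}_\theta[\xi]\le\varphi(x).
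\end{equation}
The same holds with the three inequalities involving $\varphi$ reversed. We denote by $u^*$ and $u_*$ the upper and lower semicontinuous envelopes of $u$ on $\oD$.

\begin{lemma}\label{visc}
Under $(H_1)$--$(H_4)$, $u^*$ is a subsolution and $u_*$ is a supersolution in $D$.
\end{lemma}
\begin{proof}
Let $u^*-\varphi$ have a strict local maximum, equal to zero, at $x_0\in D$. Suppose that $H[\varphi](x_0,v_0)<0$ for some $v_0\in V$. There are a ball $U$ centred at $x_0$, with $\overline U\subset D$, and $\eps>0$ such that $H[\varphi-\eps](\cdot,v_0)\le0$ in $U$ and $u\le\varphi-\eps$ on $\partial U$. For $x\in U$, use the constant control $v_0$ and let $\theta$ be the exit time from $U$. Theorem \ref{DPP} and (\ref{classical}) give $u(x)\le\varphi(x)-\eps$. This contradicts $u^*(x_0)=\varphi(x_0)$.

Similarly, let $u_*-\varphi$ have a strict local minimum, equal to zero, at $x_0$, and suppose that $\inf_vH[\varphi](x_0,v)>0$. Since $V$ is compact, we can arrange that $H[\varphi+\eps]\ge0$ on $U\times V$ and $u\ge\varphi+\eps$ on $\partial U$. Then $J(x,v)\ge G^{x,v}_\theta[u(X_\theta)]\ge\varphi(x)+\eps$ for all $x\in U$ and $v\in\cV$, which is again a contradiction.
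\end{proof}

We recall the comparison theorem \cite[Theorem 3.3 and Example 3.6]{CIL} in the form we need. Assume $(H_1)$, and $(H_3)$ with $\alpha\equiv1$, and let $f$ be uniformly continuous in $x$, uniformly in $(y,z,v)$. If a subsolution in $D$ lies below a supersolution in $D$ on $\partial D$, then it does so on $\oD$.

This theorem cannot be applied to $u^*$ and $u_*$ directly, since they need not equal $g$ on an irregular boundary. We shall force the boundary values by a penalization, and then remove the penalty by stopping. The idea of deriving optimality principles by comparison with an auxiliary control problem is classical; see \cite{L2,Sw,So}.

\begin{lemma}\label{key}
Assume $(H_1)$, and $(H_3)$ with $\alpha\equiv1$. Let $w\in C(\oD)$ and take $g=w$. If $w$ is a subsolution in $D$, then $w\le u$. If $w$ is a supersolution in $D$, then $w\ge u$.
\end{lemma}
\begin{proof}
Note that $(H_4)$ holds, since $\Lambda\ge1$. The generators
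\[
f_j^+=\max_{x'\in\oD}\{f(x',y,z,v)-j|x-x'|\},\qquad f_j^-=\min_{x'\in\oD}\{f(x',y,z,v)+j|x-x'|\}
\]
satisfy $(H_3)$ with the same constants. They are $j$-Lipschitz in $x$ and converge to $f$ locally uniformly. As $f_j^-\le f\le f_j^+$, a subsolution for $f$ is one for $f_j^+$, and a supersolution for $f$ is one for $f_j^-$. By Lemma \ref{stab}, we may therefore assume that $f$ is Lipschitz in $x$, uniformly in $(y,z,v)$.

Put $D_k=\{x\in D:{\rm dist}(x,\partial D)>1/k\}$, and let $\tau_k$ be the exit time of $X$ from $D_k$. Then $\tau_k\uparrow\tau$.

\textbf{Step 1: Penalization.} Fix $k\ge1$ and $\eps>0$. Take $\chi\in C(\oD;[0,1])$ with $\chi=0$ on $D_k$ and $\chi=1$ outside $D_{2k}$, and set
\[
f^n(x,y,z,v)=f(x,y,z,v)+n\chi(x)\tanh(w(x)-y).
\]
This generator satisfies the assumptions of the comparison theorem. The function $w$ is a subsolution, or a supersolution, for $f^n$ whenever it is one for $f$. Let $Y^n$ and $u^n$ be the cost process and the value function for $f^n$. We claim that, for some $n=n(k,\eps)$,
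\begin{equation}\label{pen}
u^n\ge w-2\eps\ \text{ if $w$ is a subsolution},\qquad u^n\le w+2\eps\ \text{ if $w$ is a supersolution}.
\end{equation}

Let $M_0=\|w\|_\infty+\|f(\cdot,0,0,\cdot)\|_\infty$. Comparison with the constants $\pm M_0$ gives $|Y^n|\le M_0$ for all $n$. Choose $\varphi\in C^2(\R^d)$ such that
\[
\varphi\ge w+\eps\text{ on }\oD,\qquad\varphi\le w+2\eps\text{ on }\partial D,\qquad\varphi\ge M_0\text{ on }\overline{D_{2k}}.
\]
On $D\setminus D_{2k}$, the expression $H[\varphi]$ formed with $f^n$ is at most $C-n\tanh\eps$, which is negative for large $n$. Apply (\ref{classical}) up to the hitting time of $\partial D\cup\overline{D_{2k}}$. We get $u^n\le\varphi$, and so $(u^n)^*\le w+2\eps$ on $\partial D$. In the same way, $(u^n)_*\ge w-2\eps$ on $\partial D$ for large $n$.

By monotonicity, $w-2\eps$ is a subsolution for $f^n$ if $w$ is, and $w+2\eps$ is a supersolution for $f^n$ if $w$ is. Thus (\ref{pen}) follows from Lemma \ref{visc} and the comparison theorem.

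\textbf{Step 2: Passage to the exit time.} Fix $(x,v)$. For any stopping times $\theta_k$ with $\tau_k\le\theta_k\le\tau$, we claim that
\begin{equation}\label{limit}
G^{x,v}_{\theta_k}[w(X_{\theta_k})]\longrightarrow J(x,v).
\end{equation}
Indeed, $J(x,v)=G^{x,v}_{\theta_k}[Y^{x,v}_{\theta_k}]$. By (\ref{lin1}), the absolute value of the difference in (\ref{limit}) is at most
\[
CS(T)+C_T\big\|(w(X_{\theta_k})-Y^{x,v}_{\theta_k})1_{\{\theta_k\le T\}}\big\|_{L^2}.
\]
On $\{\tau<\infty\}$ we have $w(X_{\theta_k})-Y^{x,v}_{\theta_k}\to w(X_\tau)-Y^{x,v}_\tau=0$, and on $\{\tau=\infty\}$ we have $\theta_k\to\infty$. So the last norm tends to zero by bounded convergence. It remains to let $T\to\infty$.

\textbf{Step 3: Subsolutions.} Fix $(x,v)$, take $n=n(k,1/k)$, and put
\[
\theta_k=\tau\wedge\inf\{t\ge\tau_k:Y^n_t\le w(X_t)\}.
\]
The penalty term vanishes before $\tau_k$ and is nonpositive on $[\tau_k,\theta_k)$. Moreover, $Y^n_{\theta_k}\le w(X_{\theta_k})$ on $\{\theta_k<\infty\}$. By (\ref{pen}) and (\ref{lin2}),
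\[
w(x)-2/k\le Y^n_0\le G^{x,v}_{\theta_k}[w(X_{\theta_k})].
\]
Now (\ref{limit}) gives $w(x)\le J(x,v)$.

\textbf{Step 4: Supersolutions.} Fix $x$ and $\eps>0$, and put $\eps_k=2^{-k}\eps$. Starting from any $v^0\in\cV$ and $\theta_0=0$, we construct controls $v^k$ and stopping times $\theta_k\le\tau_{x,v^k}$ inductively.

Take $n=n(k,\eps_k)$. Apply Lemma \ref{select} to the generator $f^n$ and use (\ref{pen}). This gives a control $v^k$, equal to $v^{k-1}$ on $[0,\theta_{k-1}]$, for which
\[
Y^n_{\theta_{k-1}}\le w(X_{\theta_{k-1}})+3\eps_k\quad\text{on }\{\theta_{k-1}<\infty\}.
\]
With all processes and exit times referring to $(x,v^k)$, put
\[
\theta_k=\tau\wedge\inf\{t\ge\tau_k\vee\theta_{k-1}:Y^n_t\ge w(X_t)\}.
\]
The penalty term is nonnegative on $[\theta_{k-1},\theta_k)$, and $Y^n_{\theta_k}\ge w(X_{\theta_k})$ on $\{\theta_k<\infty\}$. Let $\hat Y$ be the solution for the generator $f$ with terminal data $(\theta_k,w(X_{\theta_k}))$. By (\ref{lin2}), $\hat Y_{\theta_{k-1}}\le Y^n_{\theta_{k-1}}\le w(X_{\theta_{k-1}})+3\eps_k$. A second application of (\ref{lin2}), on $[0,\theta_{k-1}]$, yields
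\[
G^{x,v^k}_{\theta_k}[w(X_{\theta_k})]\le G^{x,v^{k-1}}_{\theta_{k-1}}[w(X_{\theta_{k-1}})]+3K\eps_k.
\]

Define $v=v^k$ on $[\theta_{k-1},\theta_k)$, and let $v$ be a fixed element of $V$ from time $\lim_k\theta_k$ on. Then $v\in\cV$ and $X^{x,v}=X^{x,v^k}$ on $[0,\theta_k]$. Hence $\tau_k\le\theta_k\le\tau$ also holds for the control $v$. Summing the inequalities above and using (\ref{limit}), we obtain $u(x)\le J(x,v)\le w(x)+3K\eps$.
\end{proof}

The next lemma needs no condition on $\alpha$, on $\Lambda$ or on $\partial D$. This is what will allow us to prove necessity.

\begin{lemma}\label{finite}
Assume $(H_1)$ and $(H_3)$. Let $w\in C(\oD)$, $x\in D$ and $T>0$. If $w$ is a subsolution in $D$, then
\[
w(x)\le\inf_{v\in\cV}G^{x,v}_{\tau\wedge T}[w(X_{\tau\wedge T})].
\]
If $w$ is a supersolution in $D$, the opposite inequality holds.
\end{lemma}
\begin{proof}
Since degenerate diffusions are allowed, we can treat time as a state variable. Consider the process $(t,X_t)$ in $\hat D=(-1,T)\times D$. When it starts from $(0,x)$, its exit time is $\tau\wedge T$. With $c=1+\|\alpha\|_\infty$, put
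\[
\hat w(t,x)=e^{ct}w(x),\qquad\hat f(t,x,y,z,v)=e^{ct}f(x,e^{-ct}y,e^{-ct}z,v)-cy.
\]
Then $\hat f$ satisfies $(H_3)$ with $\alpha\equiv1$.

Suppose that $\hat w-\hat\varphi$ has a local extremum at $(t_0,x_0)\in\hat D$. Then $\partial_t\hat\varphi=c\hat w$ at this point, and $w-e^{-ct_0}\hat\varphi(t_0,\cdot)$ has a local extremum of the same kind at $x_0$. It follows that $\hat w$ is a subsolution (supersolution) in $\hat D$, for the operator $\partial_t+\cL$ and the generator $\hat f$, if $w$ is one in $D$. Finally, $(Y,Z)$ solves the BSDE with generator $f$ if and only if $(e^{ct}Y,e^{ct}Z)$ solves the one with generator $\hat f$. The assertion is now Lemma \ref{key} at the point $(0,x)$.
\end{proof}

We can now prove the main results.

\begin{theorem}\label{repr}
Let $D$ be any bounded open set, and assume $(H_1)$--$(H_4)$. Every subsolution $w_1$ and every supersolution $w_2$ of (\ref{HJB}) satisfy $w_1\le u\le w_2$. Problem (\ref{HJB}) has a viscosity solution if and only if $u$ attains its boundary values, and in this case $u$ is the only solution.
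\end{theorem}
\begin{proof}
On $\{\tau\le T\}$ we have $w_1(X_\tau)\le Y^{x,v}_\tau\le w_2(X_\tau)$. Hence (\ref{lin1}) gives, for every $v\in\cV$,
\[
G^{x,v}_{\tau\wedge T}[w_1(X_{\tau\wedge T})]-CS(T)\le J(x,v)\le G^{x,v}_{\tau\wedge T}[w_2(X_{\tau\wedge T})]+CS(T).
\]
Take the infimum over $v$, apply Lemma \ref{finite} and let $T\to\infty$. This gives $w_1\le u\le w_2$. In particular, any solution equals $u$, which then attains its boundary values. Conversely, if $u$ attains its boundary values, it is continuous by Theorem \ref{cont} and a solution by Lemma \ref{visc}.
\end{proof}

\begin{theorem}\label{main}
Let $D$ be any bounded open set, assume $(H_1)$, and fix $\alpha\in C(\oD\times V)$ and $\beta\ge0$. The following are equivalent.
\begin{itemize}
\item[(i)] For all $g$ and $f$ satisfying $(H_2)$ and $(H_3)$, problem (\ref{HJB}) has a viscosity solution.
\item[(ii)] There is $\psi\in C(\oD)$, nonnegative and vanishing on $\partial D$, which is a viscosity supersolution of
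\[
\sup_{v\in V}\big\{\cL(x,v)\psi+\beta|\nabla\psi\,\sigma(x,v)|-\alpha(x,v)\psi\big\}+1=0\quad\text{in }D.
\]
\item[(iii)] $\Lambda>0$ and $\partial D$ is regular.
\end{itemize}
When they hold, the solution in (i) is unique and equals the value function $u$.
\end{theorem}
\begin{proof}
Theorems \ref{cont} and \ref{repr} show that (iii) implies (i) and the last assertion.

Assume (i). Let $w$ solve (\ref{HJB}) with $g=0$ and
\[
f=-1-\beta|z|-\alpha(x,v)\min(y,0)-\|\alpha\|_\infty\max(y,0),
\]
which satisfies $(H_3)$. At a positive maximum of $w$, a constant test function would give $-1-\|\alpha\|_\infty w\ge0$, which is false. So $w\le0$, and $\psi=-w$ satisfies (ii).

Assume (ii). Then $-\psi$ is a subsolution in $D$ for the generator $-1-\beta|z|-\alpha(x,v)y$. Fix $(x,v,p)$ and $T$, and let $(Y,Z)$ be the solution for this generator with terminal data $(\tau\wedge T,-\psi(X_{\tau\wedge T}))$. Lemma \ref{finite} gives $-\psi(x)\le Y_0$. The drift of $\Gamma Y$ is $\Gamma(1+\beta|Z|+p\cdot Z)\ge\Gamma$, and its terminal value is nonpositive. Hence $Y_0\le-E\int_0^{\tau\wedge T}\Gamma_sds$. Letting $T\to\infty$, we obtain
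\begin{equation}\label{green}
E\int_0^\tau\Gamma_sds\le\psi(x)\qquad\text{for all }(x,v,p).
\end{equation}
For $p=0$ this gives $te^{-\|\alpha\|_\infty t}\PP(\tau>t)\le\psi(x)$. So $\partial D$ is regular.

To prove that $\Lambda>0$ we use Datko's argument \cite{Da}. By (\ref{green}), $E\Gamma_{t\wedge\tau}\le C_0:=1+\|\alpha\|_\infty\|\psi\|_\infty$, so $S\le C_0$. By (\ref{cond}),
\[
E[\Gamma_T1_{\{T<\tau\}}]\le C_0E[\Gamma_s1_{\{s<\tau\}}],\qquad0\le s\le T.
\]
Integrating in $s$ and using (\ref{green}) gives $TS(T)\le C_0\|\psi\|_\infty$. Thus $S(T)<1$ for some $T$. Since $S$ is bounded and submultiplicative, it decays exponentially.
\end{proof}

\begin{remark}
Replacing $\alpha$ by $\alpha-\lambda$ replaces $\Lambda$ by $\Lambda-\lambda$. For a regular boundary, $\Lambda$ is therefore the supremum of the numbers $\lambda$ such that (ii) holds with $\alpha-\lambda$. In this sense it is a generalized principal eigenvalue; compare \cite{L1,QS,BCPR}.
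\end{remark}

Finally, we return to the non-degenerate setting of \cite{BN}. The interior part of the following proof is the method of Ishii and Lions \cite{IL}. No regularity of $f$ beyond $(H_3)$ is needed.

\begin{theorem}\label{lip}
Assume $(H_1)$--$(H_4)$ and $(H_6)$. Suppose that $\sigma\sigma^*\ge\lambda I$ on $\oD\times V$ for some $\lambda>0$, and that $D$ satisfies a uniform exterior sphere condition. Then $u$ is the unique viscosity solution of (\ref{HJB}), and it is Lipschitz continuous on $\oD$.
\end{theorem}
\begin{proof}
Condition $(H_5)$ holds. By Lemma \ref{bdry} and Theorem \ref{main}, $u$ is the unique solution and $\varpi(r)\le C_0r$ for some $C_0$. Let $\phi(r)=r-r^{3/2}$. On $(0,\frac14]$ we have $\phi\ge r/2$, $0<\phi'\le1$ and $\phi''=-\frac34r^{-1/2}$. It suffices to show that, for $N$ large,
\[
u(x)-u(x')\le N\phi(|x-x'|)\qquad\text{whenever }x,x'\in\oD,\ |x-x'|\le\tfrac14.
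\]
Suppose that the difference of the two sides has a positive maximum at $(x,x')$, and put $r=|x-x'|$, $e=(x-x')/r$. Then $0<r\le4M/N$. For large $N$ we have $r<\frac14$ and $N>2C_0$, and the latter forces $x,x'\in D$.

Put $q=N\phi'(r)e$ and $W=N\phi''(r)ee^*+N\phi'(r)r^{-1}(I-ee^*)$. By \cite[Theorem 3.2]{CIL}, for each $\eta>0$ there are symmetric matrices $P,Q$ such that $(q,P)$ belongs to the closed superjet of $u$ at $x$, $(q,Q)$ belongs to the closed subjet of $u$ at $x'$, and
\begin{equation}\label{jets}
P\xi\cdot\xi-Q\xi'\cdot\xi'\le W(\xi-\xi')\cdot(\xi-\xi')+\eta(|\xi|^2+|\xi'|^2),\qquad\xi,\xi'\in\R^d.
\end{equation}
Complete $e$ to an orthonormal basis $e,e_2,\dots,e_d$. Using the pairs $(e,-e)$ and $(e_i,e_i)$ in (\ref{jets}), we get
\[
{\rm Tr}(P-Q)\le-3Nr^{-1/2}+C\eta.
\]
The matrix $\Sigma=(\sigma\sigma^*-\frac\lambda2I)^{1/2}$ is Lipschitz in $x\in\oD$, uniformly in $v$, because $\sigma\sigma^*-\frac\lambda2I\ge\frac\lambda2I$. Using the columns of $\Sigma(x,v)$ and $\Sigma(x',v)$ in (\ref{jets}), and $W\le Nr^{-1}I$, we get
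\[
{\rm Tr}\big(\Sigma^2(x,v)P-\Sigma^2(x',v)Q\big)\le CNr+C\eta.
\]
Since $|u|\le M$ and $|q|\le N$, the terms involving $b$ and $f$ are bounded by $C(1+N)$. Subtracting the two viscosity inequalities and letting $\eta\to0$ yields
\[
0\le-\tfrac34\lambda Nr^{-1/2}+C(1+N),
\]
with $C$ independent of $N$. As $r\le4M/N$, this is impossible for large $N$.
\end{proof}

\begin{example}\label{ex2}
Let $D=(-1,1)$, $b=0$, $\sigma=1$, $\beta=1$, and let $\alpha$ be constant. For $0<a<1$, the function $\psi(x)=e^{|x|}(\cosh ax-a^{-1}\sinh a|x|)$ is $C^2$ and positive on $\oD$, and it satisfies
\[
\tfrac12\psi''+|\psi'|=-\tfrac12(1-a^2)\psi.
\]
By Remark \ref{rem}(i), $\Lambda\ge\alpha+\frac12$. For $\alpha=-\frac12$, $f=\frac12y+|z|$ and $g=0$, all the functions $c(1-|x|)e^{|x|}$, $c\ge0$, solve (\ref{HJB}). So $\Lambda\le0$ for this value of $\alpha$, by Theorem \ref{repr}. Hence $\Lambda=\alpha+\frac12$ for every $\alpha$. For $\alpha>-\frac12$, problem (\ref{HJB}) has a unique solution for all data, and this solution is Lipschitz continuous. For $\alpha\le-\frac12$, existence fails for some data by Theorem \ref{main}, and uniqueness fails for the data above.
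\end{example}

\end{document}
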